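\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,stmaryrd,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\DLP}{\Delta_{\LP}}
\newcommand{\dL}{d_{\cL}}
\newcommand{\PMet}{\mathbf{PMet}_1}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{$\eps$-Distance on Measurable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
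\keywords{Lévy-Prokhorov metric, behavioural distance, epsilon-bisimulation, continuous labelled Markov processes, perfect measures, final coalgebra}

\begin{abstract}
The $\eps$-distance between two probabilistic processes is the infimum of the errors $\eps$ for which they are $\eps$-bisimilar. Desharnais and Sokolova proved that, for discrete processes, it is the greatest fixpoint of a functional built from the Lévy-Prokhorov distance. They left open the case of continuous state spaces, and whether the distance comes from a final coalgebra.

We settle both questions. For a class of processes that we call tight, $\eps$-distance is a pseudometric and the greatest fixpoint, and its defining infimum is attained. It equals the limit of the Kleene iteration, a logical distance, and the distance in a final coalgebra. The class contains all processes on analytic spaces with countably many labels, and all discrete processes with any set of labels.

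For countably many labels the result is optimal: a process has these properties in comparison with every other process if and only if it is tight. We also show that on analytic spaces $\eps$-bisimilarity is witnessed by a measurable span of $\eps$-couplings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Labelled Markov processes (LMPs) model systems that answer each action of their environment with a random move~\cite{LS91,DEP02}. Their state space may be a continuum, as it is for most models with a physical component. The probabilities in such models are rarely known exactly, and it has long been argued that their behaviour should be compared with a distance rather than with an equivalence~\cite{GJS90}.

The classical distance is based on the Kantorovich metric. It can be described by a real-valued logic~\cite{DGJP04}, as a fixpoint, and through a final coalgebra~\cite{vBW05,vBHMW07}. Its theory covers continuous systems; a recent treatment for analytic spaces and perfect measures is due to Luckhardt, Beohar and Kupke~\cite{LBK25}.

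A second distance comes from the $\eps$-bisimulations of Desharnais, Laviolette and Tracol~\cite{DLT08}, which tolerate an error $\eps$ at each step. The infimum of the possible errors is the $\eps$-distance $d^*$. The main theorem of Desharnais and Sokolova~\cite{DS26} states that on a \emph{discrete} LMP this pseudometric is the greatest fixpoint of a functional $\DLP$ obtained from the Lévy-Prokhorov distance. For \emph{finite} LMPs they also show that it is the limit of the iterates $\DLP^n(\mathbf 0)$. Forster et al.~\cite{FSWKN26} have extended the fixpoint theorem to coalgebras of other set functors, with characteristic logics for finitely branching systems. Wild et al.~\cite{WSNKF25} have described the Lévy-Prokhorov distance between Radon measures by a modality, which we use below.

Continuous LMPs are left for future work in~\cite{DS26}, because the image of a measurable set under a relation need not be measurable. There is also a second obstacle. A process that outputs an infinite binary sequence is at distance $1$ from a process that outputs any other sequence. So $d^*$ is not separable, and a transition that chooses the sequence at random is not a Radon measure for the topology of $d^*$. The usual theory of the Lévy-Prokhorov distance does not apply to it. In fact, on general measurable spaces $d^*$ can violate the triangle inequality (Example~\ref{ex:shift}).

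In this paper we determine how far the fixpoint theorem extends. We map each state to the list of its values on real-valued formulas, and call an LMP \emph{tight} if this map loses no inner measure. Our main result, Theorem~\ref{thm:main}, shows that on a tight LMP the greatest fixpoint $d^*$ is a pseudometric, that
\[
d^*=\sup_n\DLP^n(\mathbf 0)=\text{the logical distance},
\]
and that two states are $\eps$-bisimilar exactly when their distance is at most $\eps$. With countably many labels, all LMPs on analytic spaces are tight. With arbitrary labels, so are all discrete LMPs and all Feller processes on Polish spaces. We deduce that the kernel of $d^*$ is bisimilarity and that the logic of~\cite{DLT08} characterizes $\eps$-bisimilarity. We also deduce that $d^*$ is obtained by finality (Theorem~\ref{thm:final}), which is stated as open in~\cite{DS26}. This holds although the lifted functor admits no monad structure, which answers another question from that paper (Proposition~\ref{prop:monad}).

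One would like to drop the hypothesis altogether, and we prove that this is impossible. With countably many labels it suffices that \emph{one} of the two compared processes is tight, and in this form the condition is also necessary (Theorem~\ref{thm:exact}). If the infimum is not required to be attained, a slightly weaker condition is necessary and sufficient. Moreover, no other lifting yields a distance on all LMPs that extends the one on Polish spaces and is invariant under homomorphisms (Proposition~\ref{prop:nolifting}). Finally, we extend the span description of $\eps$-bisimilarity from~\cite{DS26} to continuous processes (Theorem~\ref{thm:span}).

Several of our ideas come from the study of exact bisimilarity. Sánchez Terraf~\cite{ST11} used a non-measurable set to separate it from logical equivalence, and our negative results use the same device. Pachl and Sánchez Terraf~\cite{PS21}, extending work of Edalat~\cite{Eda99}, constructed spans for Radon kernels. Tightness is modelled on an inner measure property used in their proof. Perfectness of one marginal plays a similar role in Monge--Kantorovich duality~\cite{RR96}.

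\section{Processes, relations and formulas}\label{sec:objects}

For a measurable space $S$, let $\cG S$ be the set of subprobability measures on $S$, with the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(X)$. We write $|\mu|$ for $\mu(S)$, $1_s$ for a Dirac measure, $g_\#\mu$ for an image measure, and $\mu_*$, $\mu^*$ for inner and outer measure.

Fix a nonempty set $\cA$ of labels, of any cardinality unless stated otherwise. An \emph{LMP} is a measurable space $S$ with measurable maps $\tau_a\colon S\to\cG S$ for $a\in\cA$. We use the letter $\tau$ for every LMP and call the $\tau_a(s)$ its \emph{transition measures}. In examples, those not mentioned are zero. A \emph{homomorphism} is a measurable map $g$ with $\tau_a(g(s))=g_\#\tau_a(s)$. Three classes of LMPs will be of interest.
\begin{itemize}
\item An LMP is \emph{discrete} if all sets are measurable and each transition measure is concentrated on a countable set. These are the LMPs of~\cite{DS26}.
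\item An LMP is \emph{perfect} if its transition measures are. A finite measure $\mu$ on $S$ is perfect if for every measurable $g\colon S\to\mathbb R$ there is a Borel set $E\subseteq g(S)$ with $\mu(g^{-1}(E))=|\mu|$. Here $\mathbb R$ can be replaced by any uncountable Polish space. All finite Borel measures on a universally measurable subset of a Polish space are perfect~\cite[\S\S434, 451]{Fre}. In particular, LMPs on analytic spaces are perfect.
\item An LMP is \emph{Feller} if $S$ has a topology such that continuous real functions are measurable, the transition measures are inner regular with respect to compact measurable sets, and $s\mapsto\int F\,d\tau_a(s)$ is continuous for all bounded continuous $F$. The first two conditions always hold for the Borel sets of a Polish space and for the Baire sets of a compact Hausdorff space.
\end{itemize}

\subsection{\texorpdfstring{$\eps$}{Epsilon}-Bisimulation on measurable spaces}
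We impose no measurability condition on relations.

\begin{definition}\label{def:bisim}
Let $\eps\ge0$. A relation $R\subseteq S\times T$ \emph{$\eps$-matches} $\mu\in\cG S$ and $\nu\in\cG T$ if
\begin{equation}\label{eq:match}
\mu(X)+\nu(Y)\le\min(|\mu|,|\nu|)+\eps
\end{equation}
for all measurable $X\subseteq S$ and $Y\subseteq T$ with $(X\times Y)\cap R=\emptyset$. If $S$ and $T$ are LMPs, then $R$ is an \emph{$\eps$-bisimulation} if it $\eps$-matches $\tau_a(s)$ and $\tau_a(t)$ for all $(s,t)\in R$ and $a\in\cA$. We write $s\sim_\eps t$ if some $\eps$-bisimulation contains $(s,t)$, and we put
\[
d^*(s,t)=\inf\{\eps\mid s\sim_\eps t\}.
\]
\end{definition}

Taking complements shows that $\eps$-matching amounts to
\[
\mu(X)\le\nu^*(R(X))+\eps\quad\text{and}\quad\nu(Y)\le\mu^*(R^{-1}(Y))+\eps
\]
for all measurable $X$ and $Y$. This is the condition of~\cite{DLT08,DS26}, with outer measure on the sets that may not be measurable. Matching is preserved when $R$ or $\eps$ grows, and it always holds for $\eps=1$. If $S=T$ and $R$ is an $\eps$-bisimulation, then so is the symmetric relation $R\cup R^{-1}$. Hence on discrete LMPs we recover the usual $\sim_\eps$ and $d^*$. It also makes no difference whether $s$ and $t$ are compared in $S\times T$ or in a disjoint sum of LMPs that has $S$ and $T$ among its summands.

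The graph of a homomorphism $g$ is a $0$-bisimulation. Indeed, if $X\times Y$ misses the graph, then $X$ and $g^{-1}(Y)$ are disjoint, so $\mu(X)+g_\#\mu(Y)\le|\mu|$.

\begin{example}\label{ex:shift}
Let $\Omega=\{0,1\}^{\mathbb N}$, with the fair coin measure $\lambda$. We define an LMP on $\Omega+\{u\}$. A sequence $x_0x_1x_2\cdots$ moves with probability $1$, under the label $x_0$, to its shift $x_1x_2\cdots$. For a third label $a$ we put $\tau_a(u)=\lambda$. If two sequences are $\eps$-bisimilar with $\eps<1$, then they have the same first letter and $\eps$-bisimilar shifts. So distinct sequences are at distance $1$.

Partition $\Omega$ into two sets $V_0,V_1$ that are closed under the shift and meet every uncountable closed set. Bernstein's construction gives such sets, when it is applied to the countable classes of sequences with a common suffix instead of to single points. Both sets have outer measure $1$, so $\lambda_i(E\cap V_i)=\lambda(E)$, for Borel $E$, defines a probability measure on $V_i$. Make $V_i+\{s_i\}$ an LMP in the same way, with $\tau_a(s_i)=\lambda_i$. The inclusion of $V_i$ in $\Omega$, together with $s_i\mapsto u$, is a homomorphism. On the other hand, every $\eps$-bisimulation with $\eps<1$ misses $V_0\times V_1$. Therefore
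\[
d^*(s_0,u)=d^*(u,s_1)=0\qquad\text{and}\qquad d^*(s_0,s_1)=1.
\]
On the sum of these three LMPs, $d^*$ is not a pseudometric.
\end{example}

\subsection{A real-valued logic}
Let $\cL$ be the set of formulas
\[
f::=1\mid\min(f,f)\mid 1-f\mid f\oplus q\mid\dia a f\qquad(q\in\mathbb Q,\ a\in\cA),
\]
with $\max$ as a derived connective. On each LMP a formula denotes a function into $[0,1]$. Here $f\oplus q$ is $f+q$ truncated to $[0,1]$, and
\[
\dia a f(s)=\sup_{r\in[0,1]}\min\bigl(r,\ \tau_a(s)(f\ge r)\bigr).
\]
This is the Sugeno integral, or \emph{generally} modality, whose connection with the Lévy-Prokhorov distance is established in~\cite{WSNKF25,FSWKN26}. By continuity of measures along monotone sequences, for every real $r$,
\begin{equation}\label{eq:sugeno}
\dia a f(s)\ge r\iff\tau_a(s)(f\ge r)\ge r,\qquad
\dia a f(s)>r\iff\tau_a(s)(f>r)>r.
\end{equation}
By induction, formulas are measurable and their values are preserved by homomorphisms.

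Let $\cL_n$ consist of the formulas of modal depth at most $n$. We put $\cL_\infty=\cL$ and $\infty+1=\infty$. For states of any two LMPs, define
\[
d_n(s,t)=\sup_{f\in\cL_n}|f(s)-f(t)|,\qquad \dL=d_\infty=\sup_{n\in\mathbb N}d_n.
\]
These are pseudometrics, and $d_0$ is the zero function $\mathbf 0$. If $\cA$ is countable, then so is $\cL$, and each $d_n$ is measurable for the product $\sigma$-algebra.

\subsection{The final LMP}\label{sec:Z}
A final LMP is known to exist~\cite{vBMOW05,MV06}. We recall a construction that exhibits its topology. Give compact Hausdorff spaces their Baire $\sigma$-algebra, which by the Stone--Weierstrass theorem is generated by any point-separating family of continuous real functions. If $K$ is such a space, then so is $(\cG K)^\cA$, with the product of the weak topologies. Let $Z_0$ be a point and $Z_{n+1}=(\cG Z_n)^\cA$. Let $Z$ be the limit of the terminal sequence $Z_0\leftarrow Z_1\leftarrow\cdots$, with projections $p_n$. The connecting maps are continuous and onto. By the Riesz theorem, a compatible sequence of measures on the $Z_n$ comes from exactly one measure on $Z$. So the canonical map $(\cG Z)^\cA\to Z$ is a continuous bijection, and hence a homeomorphism.

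The functor thus preserves the limit, and the inverse of this map makes $Z$ a final LMP. It is Feller, it is metrizable if $\cA$ is countable, and
\begin{equation}\label{eq:proj}
p_{n+1}(z)=\bigl((p_n)_\#\tau_a(z)\bigr)_{a\in\cA}.
\end{equation}
We write $h$ for the unique homomorphism from an LMP to $Z$.

\section{The Lévy-Prokhorov fixpoint}\label{sec:fix}

\subsection{The functional}
In view of Example~\ref{ex:shift}, we define the functional on arbitrary functions, and prove later that the relevant ones are pseudometrics.

\begin{definition}
For LMPs $S,T$ and a function $d\colon S\times T\to[0,1]$, let
\begin{align*}
\delta^d_\LP(\mu,\nu)&=\inf\{\eps>0\mid \text{the relation $\{d<\eps\}$ $\eps$-matches $\mu$ and $\nu$}\},\\
\DLP(d)(s,t)&=\sup_{a\in\cA}\delta^d_\LP(\tau_a(s),\tau_a(t)).
\end{align*}
\end{definition}

For a pseudometric on a discrete LMP these are the definitions of~\cite{DS26}. We keep the convention that the \emph{greatest} fixpoint is the pointwise smallest one. All inequalities below are pointwise. The following order-theoretic part of the argument in~\cite{DS26} needs no hypothesis.

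\begin{proposition}\label{prop:formal}
The functional $\DLP$ is monotone, $d^*$ is a fixpoint of it, and $\DLP(d)\le d$ implies $d^*\le d$.
\end{proposition}

\begin{proof}
Matching is preserved when the relation or the error grows. So $\DLP$ is monotone, and $\{d<\eps\}$ $\eps$-matches $\mu$ and $\nu$ for every $\eps>\delta^d_\LP(\mu,\nu)$. If $\DLP(d)\le d$, it follows that each $\{d<\eps\}$ is an $\eps$-bisimulation, and so $d^*\le d$.

Let $R$ be an $\eps$-bisimulation containing $(s,t)$ and let $\gamma>\eps$. Then $R\subseteq\{d^*<\gamma\}$, so $\DLP(d^*)(s,t)\le\gamma$. Hence $\DLP(d^*)\le d^*$. By monotonicity the first part applies to $d=\DLP(d^*)$, and gives the opposite inequality.
\end{proof}

\begin{lemma}\label{lem:sound}
For all LMPs, $d_{n+1}\le\DLP(d_n)$ for $n\le\infty$. Moreover, $\dL\le d^*$.
\end{lemma}

\begin{proof}
The propositional connectives are nonexpansive, so it suffices to consider a formula $\dia af$ with $f\in\cL_n$. Suppose that $\{d_n<\eps\}$ $\eps$-matches $\mu=\tau_a(s)$ and $\nu=\tau_a(t)$, and let $r=\dia af(s)$. The rectangle $\{f\ge r\}\times\{f<r-\eps\}$ misses this relation. By~\eqref{eq:sugeno} and~\eqref{eq:match},
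\[
r\le\mu(f\ge r)\le\nu(f\ge r-\eps)+\eps,
\]
and so $\dia af(t)\ge r-\eps$. The same holds with $s$ and $t$ exchanged, which proves the first claim. Induction and Proposition~\ref{prop:formal} now give $d_n\le\DLP^n(\mathbf 0)\le d^*$ for all finite $n$.
\end{proof}

\subsection{Tight processes}
For the opposite inequalities we need compactness, which we find in the space of truth values. Let $Q=[0,1]^\cL$, and for each LMP define
\[
\theta\colon S\to Q,\qquad\theta(s)=(f(s))_{f\in\cL}.
\]
We use two structures on $Q$. The words \emph{compact}, \emph{open}, \emph{continuous} and \emph{Borel} refer to the product topology. We also put
\[
\|\xi-\zeta\|_n=\sup_{f\in\cL_n}|\xi_f-\zeta_f|,\qquad\text{so that}\qquad d_n(s,t)=\|\theta(s)-\theta(t)\|_n,
\]
and $\overline B$ always denotes the closure of $B\subseteq Q$ for the metric $\|\cdot\|_\infty$.

For $\mu\in\cG S$, let $\hat\mu$ be the Radon measure on $Q$ with $\int F\,d\hat\mu=\int F\circ\theta\,d\mu$ for all continuous $F$. It agrees with $\theta_\#\mu$ on Baire sets, and $\hat\mu_*(B)$ is the supremum of $\hat\mu(K)$ over the compact sets $K\subseteq B$. Since $\hat\mu(K)$ is the infimum of $\int F\,d\hat\mu$ over the continuous $F$ above the indicator of $K$, we have for measurable $X$
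\begin{equation}\label{eq:compact}
\mu(X)\le\hat\mu(K)\qquad\text{if $K$ is compact and }\theta(X)\subseteq K.
\end{equation}
If $\cA$ is countable, then $Q$ is metrizable and all its Borel sets are Baire sets. Hence
\begin{equation}\label{eq:outer}
\mu(X)\le\hat\mu^*(\theta(X))\qquad\text{if $\cA$ is countable.}
\end{equation}
Our condition asks for the same inequality with inner measure.

\begin{definition}\label{def:tight}
An LMP is \emph{tight} if $\mu(X)\le\hat\mu_*(\theta(X))$ for every transition measure $\mu$ and every measurable set $X$. It is \emph{almost tight} if $\mu(X)\le\hat\mu_*\bigl(\overline{\theta(X)}\bigr)$ for all such $\mu$ and $X$.
\end{definition}

\begin{proposition}\label{prop:classes}
\leavevmode
\begin{enumerate}
\item Discrete LMPs are tight.
\item Feller LMPs are tight, and $\theta$ is continuous on them. This applies to $Z$.
\item If $\cA$ is countable, perfect LMPs are tight.
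\item If $\cA$ is countable, every LMP on which $\dL$ is separable is almost tight.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply~\eqref{eq:compact} to the finite subsets of $X$ and their images.

(2) If $f$ is continuous, then $s\mapsto\tau_a(s)(f\ge r)$ is upper semicontinuous and $s\mapsto\tau_a(s)(f>r)$ is lower semicontinuous. By~\eqref{eq:sugeno}, $\dia af$ is continuous. So all formulas are continuous, and so is $\theta$. Now apply~\eqref{eq:compact} to the compact measurable subsets of $X$ and their images.

(3) Let $x_0\in X$, and let $g\colon S\to Q$ equal $\theta$ on $X$ and $\theta(x_0)$ elsewhere. Perfectness gives a Borel set $E\subseteq g(S)=\theta(X)$ that contains $\theta(x)$ for $\mu$-almost all $x\in X$. Hence $\hat\mu(E)\ge\mu(X)$.

(4) Let $D$ be a countable $\|\cdot\|_\infty$-dense subset of $\theta(X)$. Then
\begin{equation}\label{eq:closure}
\overline{\theta(X)}=\bigcap_{k\ge1}\ \bigcup_{\xi\in D}\{\zeta\mid\|\xi-\zeta\|_\infty\le1/k\}.
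\end{equation}
The balls on the right are compact, so this set is Borel. Now use~\eqref{eq:outer}.
\end{proof}

\subsection{The fixpoint theorem}
The next lemma holds for all LMPs. Its proof separates two compact sets by one formula, as in the lattice form of the Stone--Weierstrass theorem.

\begin{lemma}\label{lem:key}
Let $n\le\infty$ and $d_{n+1}(s,t)\le\eps$, and let $\mu=\tau_a(s)$ and $\nu=\tau_a(t)$. If $B,B'\subseteq Q$ satisfy $\|\xi-\zeta\|_n>\eps$ for all $\xi\in B$ and $\zeta\in B'$, then
\[
\hat\mu_*(B)+\hat\nu^*(B')\le\min(|\mu|,|\nu|)+\eps.
\]
\end{lemma}

\begin{proof}
Let $K\subseteq B$ be compact and let $U=\{\zeta\mid\|\xi-\zeta\|_n>\eps\text{ for all }\xi\in K\}$. The complement of $U$ is a projection of the compact set $\{(\xi,\zeta)\in K\times Q\mid\|\xi-\zeta\|_n\le\eps\}$. So $U$ is open, and it contains $B'$. As $\hat\nu$ is Radon, it suffices to bound $\hat\mu(K)+\hat\nu(L)$ for compact $L\subseteq U$. The roles of $K$ and $L$ are now symmetric, so we only prove
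\begin{equation}\label{eq:KL}
\hat\mu(K)+\hat\nu(L)\le|\nu|+\eps.
\end{equation}
This is clear if $\hat\mu(K)\le\eps$. Otherwise let $\eps<p<\hat\mu(K)$.

For $\xi\in K$ and $\zeta\in L$, choose $f\in\cL_n$ with $|\xi_f-\zeta_f|>\eps$. Let $F\colon Q\to[0,1]$ be the $f$-th coordinate or $1$ minus that coordinate, so that $F(\xi)-F(\zeta)>\eps$. Choose a rational $q$ with $p-F(\xi)<q<p-\eps-F(\zeta)$, and put $F_{\xi,\zeta}=F\oplus q$. Since $p<1$ and $p-\eps>0$,
\[
F_{\xi,\zeta}(\xi)>p\qquad\text{and}\qquad F_{\xi,\zeta}(\zeta)<p-\eps.
\]
These functions are continuous. By compactness of $L$, for each $\xi$ there is a minimum $F_\xi$ of finitely many $F_{\xi,\zeta}$ with $F_\xi(\xi)>p$ and $F_\xi<p-\eps$ on $L$. (If $L$ is empty, take $F_\xi=1$.) By compactness of $K$, there is a maximum $G$ of finitely many $F_\xi$ with
\[
G>p\text{ on }K\qquad\text{and}\qquad G<p-\eps\text{ on }L.
\]
By construction there is a formula $g\in\cL_n$ that denotes $G\circ\theta$ on every LMP.

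The sets $\{G\ge r\}$ are Baire sets. So $\mu(g\ge p)\ge\hat\mu(K)>p$, and~\eqref{eq:sugeno} gives $\dia ag(s)\ge p$. Since $\dia ag\in\cL_{n+1}$, we have $\dia ag(t)\ge p-\eps$. Using~\eqref{eq:sugeno} again,
\[
p-\eps\le\nu(g\ge p-\eps)=\hat\nu(G\ge p-\eps)\le|\nu|-\hat\nu(L).
\]
Letting $p$ increase to $\hat\mu(K)$ proves~\eqref{eq:KL}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $S$ and $T$ be LMPs. Assume that both are almost tight, or that $\cA$ is countable and $S$ is almost tight.
\begin{enumerate}
\item On $S\times T$ we have $\DLP^n(\mathbf 0)=d_n$ for all $n\in\mathbb N$, and
\[
d^*=\sup_n\DLP^n(\mathbf 0)=\dL.
\]
\item If the assumption holds with ``tight'' in place of ``almost tight'', then for all $\eps\ge0$,
\[
s\sim_\eps t\iff d^*(s,t)\le\eps.
\]
\end{enumerate}
In particular, on an almost tight LMP, $d^*$ is a pseudometric and the greatest fixpoint of $\DLP$. It is measurable if $\cA$ is countable.
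\end{theorem}

\begin{proof}
(1) Let $n\le\infty$, $\eps=d_{n+1}(s,t)$ and $\gamma>\eps$. Let $\mu=\tau_a(s)$ and $\nu=\tau_a(t)$, and let $X\times Y$ be a measurable rectangle that misses $\{d_n<\gamma\}$. Put $B=\overline{\theta(X)}$ and $B'=\overline{\theta(Y)}$. Then $\|\xi-\zeta\|_n\ge\gamma>\eps$ on $B\times B'$. We have $\mu(X)\le\hat\mu_*(B)$ because $S$ is almost tight. We have $\nu(Y)\le\hat\nu^*(B')$, either because $T$ is almost tight or by~\eqref{eq:outer}. Lemma~\ref{lem:key} gives~\eqref{eq:match}, and so $\delta^{d_n}_\LP(\mu,\nu)\le\gamma$.

As $a$ and $\gamma$ were arbitrary, $\DLP(d_n)\le d_{n+1}$, and Lemma~\ref{lem:sound} gives equality. For finite $n$ this yields $\DLP^n(\mathbf 0)=d_n$. For $n=\infty$ it says that $\dL$ is a fixpoint, so $d^*\le\dL$ by Proposition~\ref{prop:formal}. The opposite inequality is in Lemma~\ref{lem:sound}.

(2) It suffices to show that $R=\{\dL\le\eps\}$ is an $\eps$-bisimulation. Let $(s,t)\in R$, let $\mu,\nu$ be as before, and let $X\times Y$ be a measurable rectangle that misses $R$. Lemma~\ref{lem:key} applies with $n=\infty$, $B=\theta(X)$ and $B'=\theta(Y)$. The stronger assumption gives $\mu(X)\le\hat\mu_*(B)$ and $\nu(Y)\le\hat\nu^*(B')$ in the same way, and~\eqref{eq:match} follows.
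\end{proof}

By Proposition~\ref{prop:classes}(1), the theorem contains the fixpoint theorem of~\cite{DS26}. It also removes the finiteness assumption from the iterative characterization given there, for any set of labels.

\subsubsection*{The kernel and the two-valued logic}
Two states of an LMP are \emph{bisimilar} if they are related by an equivalence $R$ such that $sRt$ implies $\tau_a(s)(X)=\tau_a(t)(X)$ for all $a$ and all measurable unions $X$ of $R$-classes.

\begin{corollary}\label{cor:kernel}
On a tight LMP, $d^*(s,t)=0$ if and only if $s\sim_0t$, if and only if $s$ and $t$ are bisimilar.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the relation $\{d^*=0\}$ equals $\sim_0$, and it is an equivalence and a $0$-bisimulation. Applying~\eqref{eq:match} to a measurable union of classes and its complement shows that related states are bisimilar. Conversely, if $R$ is an equivalence as above, then by induction every formula is constant on its classes. So $d^*=\dL$ vanishes on $R$.
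\end{proof}

The two-valued logic with relaxed satisfaction, introduced in~\cite{DLT08}, has the formulas $\varphi::=\top\mid\varphi\wedge\varphi\mid\neg\varphi\mid\dia a_p\varphi$ with $p\in\mathbb Q\cap[0,1]$. For a real tolerance $r$, the set $\sem\varphi_r$ is defined as usual for $\top$ and $\wedge$, and by
\[
\sem{\neg\varphi}_r=S\setminus\sem\varphi_{-r},\qquad
\sem{\dia a_p\varphi}_r=\{s\mid\tau_a(s)(\sem\varphi_r)\ge p-r\}.
\]

\begin{corollary}\label{cor:logic}
Under the assumption of Theorem~\ref{thm:main}(2), $s\sim_\eps t$ if and only if $s\in\sem\varphi_0$ implies $t\in\sem\varphi_\eps$ for every $\varphi$.
\end{corollary}

\begin{proof}
Let $R$ be an $\eps$-bisimulation. We claim that for all $r$ and $(x,y)\in R$, $x\in\sem\varphi_r$ implies $y\in\sem\varphi_{r+\eps}$, and likewise with $x$ and $y$ exchanged. This follows by induction on $\varphi$. For a negation, use the other implication at tolerance $-r-\eps$. For a modality, apply~\eqref{eq:match} to $\sem\varphi_r$ and the complement of $\sem\varphi_{r+\eps}$.

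For the converse, we define for $f\in\cL$ and $p\in\mathbb Q$ a formula $\varphi_{f,p}$ such that
\[
\sem{\varphi_{f,p}}_r\subseteq\{f\ge p-r\}\quad\text{and}\quad\{f>p+r\}\subseteq\sem{\varphi_{f,p}}_{-r}\qquad\text{for all }r\ge0.
\]
Take $\top$ if $p<0$ and $\neg\top$ if $p>1$. For $p\in[0,1]$, put
\begin{gather*}
\varphi_{1,p}=\top,\qquad\varphi_{\min(f,g),p}=\varphi_{f,p}\wedge\varphi_{g,p},\qquad\varphi_{1-f,p}=\neg\varphi_{f,1-p},\\
\varphi_{f\oplus q,p}=\varphi_{f,p-q},\qquad\varphi_{\dia af,p}=\dia a_p\varphi_{f,p}.
\end{gather*}
The inclusions follow by induction. For $1-f$ each comes from the other by taking complements. For $f\oplus q$ the truncation is harmless since $p-r\le1$ and $p+r\ge0$. For $\dia af$ we use~\eqref{eq:sugeno}. The assumption on $s$ and $t$ now shows that $f(s)>p$ implies $f(t)\ge p-\eps$. Applying this to all $p$, and to both $f$ and $1-f$, gives $\dL(s,t)\le\eps$. Theorem~\ref{thm:main} concludes the proof.
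\end{proof}

\subsection{\texorpdfstring{$\eps$}{Epsilon}-Distance by finality}
Let $\mathbf{MDist}$ be the category of measurable spaces $S$ equipped with a symmetric function $d\colon S\times S\to[0,1]$ that vanishes on the diagonal. Its arrows are the measurable nonexpansive maps. We do not require the triangle inequality, because $\delta_\LP$ does not preserve it: consider the measures $\lambda_0,\lambda,\lambda_1$ of Example~\ref{ex:shift} and the pseudometric $\dL$. Put
\[
\cG^\cA_\LP\langle S,d\rangle=\bigl\langle(\cG S)^\cA,\ (\mu,\nu)\mapsto\textstyle\sup_a\delta^d_\LP(\mu_a,\nu_a)\bigr\rangle,
\]
and let arrows act by image measures. This is a functor. Indeed, if $g\colon\langle S,d\rangle\to\langle S',d'\rangle$ is an arrow and $X\times Y$ misses $\{d'<\eps\}$, then $g^{-1}(X)\times g^{-1}(Y)$ misses $\{d<\eps\}$. A coalgebra of this functor is an LMP together with a $d$ satisfying $\DLP(d)\le d$.

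Using the discrete subdistribution functor $\cD$ instead of $\cG$ gives the functor $\cD_\LP$ of~\cite{DS26} and its power $\cD^\cA_\LP$. These act on the category $\PMet$ of $1$-bounded pseudometric spaces and nonexpansive maps.

\begin{theorem}\label{thm:final}
\leavevmode
\begin{enumerate}
\item The space $\langle Z,d^*\rangle$ is a complete metric space and a final coalgebra of $\cG^\cA_\LP$.
\item For states of arbitrary LMPs, $d^*(h(s),h(t))=\dL(s,t)$, and this number is at most $\eps$ if and only if $h(s)\sim_\eps h(t)$. Under the assumption of Theorem~\ref{thm:main}, it equals $d^*(s,t)$.
\item The functor $\cD^\cA_\LP$ has a final coalgebra in $\PMet$. For two states of any coalgebra, the distance between their images in the final one is their $\eps$-distance.
\end{enumerate}
\end{theorem}

\begin{proof}
The LMP $Z$ is tight and $h$ preserves formulas, so (2) follows from Theorem~\ref{thm:main}.

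For (1), $\langle Z,d^*\rangle$ is a coalgebra by Proposition~\ref{prop:formal}. For any coalgebra $\langle S,d\rangle$,
\begin{equation}\label{eq:final}
d^*(h(s),h(t))=\dL(s,t)\le d^*(s,t)\le d(s,t).
\end{equation}
So the unique homomorphism $h$ is nonexpansive, which proves finality. Next, the relation $R=\{d^*=0\}$ on $Z$ is a $0$-bisimulation. Suppose that $p_n$ agrees on all pairs in $R$. Then~\eqref{eq:match}, applied to the sets $p_n^{-1}(E)$ and their complements, and~\eqref{eq:proj} show that $p_{n+1}$ does too. So $R$ is the identity and $d^*$ is a metric. Finally, $\theta$ maps $Z$ isometrically onto $\theta(Z)$. This set is compact, and hence closed in the complete metric space $\langle Q,\|\cdot\|_\infty\rangle$.

For (3), the set functor $\cD^\cA$ is accessible, so it has a final coalgebra $Z'$~\cite{Bar93}. This is a discrete LMP. Hence $d^*=\dL$ on $Z'$, and $\langle Z',d^*\rangle$ is a coalgebra of $\cD^\cA_\LP$. Now~\eqref{eq:final} holds for the final map into $Z'$, and its first inequality is an equality because $S$ is discrete.
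\end{proof}

Part (2) is an approximate form of the cospan description of bisimilarity~\cite{DDLP06}. Part (3) fits the general theory of final coalgebras for liftings of set functors by Baldan et al.~\cite{BBKK18}.

We did not use a monad structure. Desharnais and Sokolova show that the usual multiplication is not nonexpansive for $\cD_\LP$, and they ask whether another one could be. It cannot, because naturality determines the multiplication on an example like theirs.

\begin{proposition}\label{prop:monad}
The functor $\cD_\LP$ on $\PMet$ carries no monad structure.
\end{proposition}

\begin{proof}
Suppose that it has a unit $\eta$ and a multiplication $m$. Naturality for maps from a point gives $\eta(x)=c\,1_x$ for a constant $c$, so values of $\eta$ are at distance at most $c$. Give $X=\{x,y,z\}$ the discrete metric. Then $\cD_\LP X$ has diameter $1$, and $m\circ\eta$ is the identity on it. As $m$ is nonexpansive, $c=1$.

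Let $\mu=\frac121_x+\frac121_y$ and $\Psi=\frac121_\mu+\frac121_{1_z}$. Exchanging $x$ and $y$ fixes $\Psi$, so $m(\Psi)(x)=m(\Psi)(y)$. The map that sends $y$ to $x$ and fixes $x$ and $z$ takes $\Psi$ to $\cD\eta(\frac121_x+\frac121_z)$. By naturality and the unit law, $m(\Psi)(\{x,y\})=\frac12$. So $m(\Psi)(x)=\frac14$, and $m(\Psi)$ is at distance at least $\frac34$ from $1_x=m(1_{1_x})$. But $\mu$ is at distance $\frac12$ from $1_x$, so $\Psi$ is at distance at most $\frac12$ from $1_{1_x}$. This contradicts the nonexpansiveness of $m$.
\end{proof}

\section{Tightness is necessary}\label{sec:exact}

We now prove the converse of Theorem~\ref{thm:main} for countably many labels. The first lemma builds, for a given state, a state with the same image in $Z$ whose successors avoid a prescribed set as far as inner measure allows.

\begin{lemma}\label{lem:avoid}
Let $\cA$ be countable, let $s$ be a state of an LMP, let $\mu=\tau_a(s)$, and let $B\subseteq Q$. There are an LMP $T$, a state $t\in T$ and a measurable set $Y\subseteq T$ such that
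\[
h(t)=h(s),\qquad\theta(Y)\cap B=\emptyset,\qquad\tau_a(t)(Y)\ge|\mu|-\hat\mu_*(B).
\]
\end{lemma}

\begin{proof}
Let $\rho=h_\#\mu$ and $W=\{z\in Z\mid\theta(z)\in B\}$. If $K\subseteq W$ is compact, then $\theta(K)$ is a compact subset of $B$ and $\rho(K)\le\hat\mu(\theta(K))$. Hence $\rho_*(W)\le\hat\mu_*(B)$. Choose a Borel set $H\subseteq W$ with $\rho(H)=\rho_*(W)$. Let $Y=Z\setminus W$, with the trace $\sigma$-algebra. Every Borel subset of $W\setminus H$ is $\rho$-null, so
\[
\rho'(E\cap Y)=\rho(E\setminus H)\qquad(E\subseteq Z\text{ Borel})
\]
is a well-defined measure on $Y$.

Let $T$ be the disjoint sum $Z+Y+\{t\}$. Let $g\colon T\to Z$ be the identity on $Z$ and the inclusion on $Y$, and let $g(t)=h(s)$. Give each $x\in T$ the transition measures of $g(x)$, placed on the summand $Z$, with one exception: $\tau_a(t)$ is the restriction of $\rho$ to $H$, placed on the summand $Z$, plus $\rho'$ on the summand $Y$. Then $g_\#\tau_a(t)=\rho=\tau_a(h(s))$. So $g$ is a homomorphism, and it is the final map. In particular $\theta(Y)$ misses $B$. Finally, $\tau_a(t)(Y)=|\mu|-\rho(H)$.
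\end{proof}

The second lemma identifies the Kleene iterates on arbitrary measurable spaces.

\begin{lemma}\label{lem:finite}
If $\cA$ is finite, then $\DLP^n(\mathbf 0)=d_n$ on $S\times T$, for all LMPs $S,T$ and all $n\in\mathbb N$.
\end{lemma}

\begin{proof}
We first show by induction that $d_n$ is totally bounded on $S$. Assume this for $n$ and let $\eta>0$. Partition $S$ into finitely many measurable sets $P_j$ of $d_n$-diameter less than $\eta$. If $X\times Y$ misses $\{d_n<\eta\}$, then no $P_j$ meets both $X$ and $Y$. So this relation $\eta$-matches any $\mu,\mu'$ with $\sum_j|\mu(P_j)-\mu'(P_j)|\le\eta$. By Lemma~\ref{lem:sound}, $d_{n+1}(s,s')\le\eta$ whenever the vectors $(\tau_a(s)(P_j))_{a,j}$ and $(\tau_a(s')(P_j))_{a,j}$ are within $\eta$ in the $\ell^1$ norm. They lie in a finite-dimensional cube, so $d_{n+1}$ is totally bounded.

For measurable $X\subseteq S$, let $B$ be the $\|\cdot\|_n$-closure of $\theta(X)$. It is Borel, by~\eqref{eq:closure} with $\|\cdot\|_n$ in place of $\|\cdot\|_\infty$. So $\mu(X)\le\hat\mu_*(B)$ for all $\mu\in\cG S$. With this $B$ and with $B'=\theta(Y)$, the proof of Theorem~\ref{thm:main}(1) gives $\DLP(d_n)=d_{n+1}$.
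\end{proof}

\begin{theorem}\label{thm:exact}
Let $\cA$ be countable. The following are equivalent for an LMP $S$.
\begin{enumerate}
\item $S$ is almost tight.
\item For every LMP $T$, $\dL$ is a fixpoint of $\DLP$ on $S\times T$.
\item For every LMP $T$, $d^*=\dL$ on $S\times T$.
\item $d^*(s,t)\le d^*(s,u)+d^*(u,t)$ for all $s\in S$ and all states $u,t$ of arbitrary LMPs.
\end{enumerate}
If $\cA$ is finite, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item For every LMP $T$, $d^*=\sup_n\DLP^n(\mathbf 0)$ on $S\times T$.
\end{enumerate}
Moreover, $S$ is tight if and only if $\dL(s,t)\le\eps$ implies $s\sim_\eps t$ for all $s\in S$, all $\eps\ge0$ and all states $t$ of arbitrary LMPs.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(3). Proposition~\ref{prop:formal} and Lemma~\ref{lem:sound} give (2)$\Leftrightarrow$(3). For finite $\cA$, Lemma~\ref{lem:finite} gives (3)$\Leftrightarrow$(5). Since $\dL$ satisfies the triangle inequality and $\dL\le d^*$ on all LMPs, (3) implies (4).

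For (4)$\Rightarrow$(1), suppose that $\mu=\tau_a(s)$ and $\mu(X)>\hat\mu_*\bigl(\overline{\theta(X)}\bigr)$. For $\eta\ge0$ let
\[
B_\eta=\{\zeta\in Q\mid\|\xi-\zeta\|_\infty\le\eta\text{ for some }\xi\in\theta(X)\}.
\]
The sets $B_{1/k}$ decrease to $\overline{\theta(X)}$. Inner measure is continuous along decreasing sequences, as one sees by taking the limit superior of Borel subsets of maximal measure. So for some $\eta>0$,
\begin{equation}\label{eq:defect}
\mu(X)>\hat\mu_*(B_\eta)+\eta.
\end{equation}
Apply Lemma~\ref{lem:avoid} to $B_\eta$. On $X\times Y$ we have $d^*\ge\dL>\eta$, so every $\eta$-bisimulation misses $X\times Y$. But $\mu(X)+\tau_a(t)(Y)>|\mu|+\eta$. Hence $s\not\sim_\eta t$, and $d^*(s,t)\ge\eta$. On the other hand, $u=h(s)=h(t)$ satisfies $d^*(s,u)=d^*(u,t)=0$. So (4) fails.

In the last statement, one direction is Theorem~\ref{thm:main}. If $S$ is not tight, then~\eqref{eq:defect} holds for some $\mu$ and $X$ with $\eta=0$. The same argument gives a state $t$ with $\dL(s,t)=0$ and $s\not\sim_0t$.
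\end{proof}

As a consequence, we can identify the state spaces on which all processes have these properties.

\begin{corollary}\label{cor:spaces}
Let $\cA$ be countably infinite and let $S$ be a measurable space. Then all LMPs on $S$ are tight, if and only if they are all almost tight, if and only if every probability measure on $S$ is perfect.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:classes}(3), it suffices to turn a non-perfect probability measure $\mu$ into an LMP that is not almost tight. There is a measurable $g\colon S\to\{0,1\}^{\mathbb N}$ with $(g_\#\mu)_*(g(S))<1$. Name the labels $a,b_0,b_1,\dots$ and put $\tau_a(s)=\mu$ and $\tau_{b_k}(s)=g(s)_k\cdot\mu$. Let $\pi\colon Q\to[0,1]^{\mathbb N}$ be the projection on the coordinates $\dia{b_k}1$, so that $\pi\circ\theta=g$. Distinct binary sequences are at uniform distance $1$, so $\pi$ maps $\overline{\theta(S)}$ into $g(S)$. It also maps compact sets to compact sets. Hence $\hat\mu_*\bigl(\overline{\theta(S)}\bigr)\le(g_\#\mu)_*(g(S))<\mu(S)$.
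\end{proof}

\subsection{No other lifting works on all measurable spaces}
One might hope to repair Example~\ref{ex:shift} by changing the definitions of $d^*$ and $\delta_\LP$ outside Polish spaces. The next result rules this out.

\begin{proposition}\label{prop:nolifting}
Let $\cA=\{0,1,a,b\}$. Suppose that every LMP is given a pseudometric $e$, so that homomorphisms are isometries and $e=d^*$ on Polish state spaces. Then there is no assignment of a function $\delta^d\colon\cG S\times\cG S\to[0,1]$ to each measurable space $S$ with a pseudometric $d$ such that, on every LMP,
\[
e(s,t)=\sup_{c\in\cA}\delta^e(\tau_c(s),\tau_c(t)).
\]
\end{proposition}

\begin{proof}
The space $Z$ is Polish, so $e=\dL$ by Theorem~\ref{thm:final}(2). With the notation of Example~\ref{ex:shift}, let $S=V_0+V_1+\{s_0,s_1,t_0,t_1\}$ and fix distinct $y_0,y_1\in V_0$. We define two LMPs on $S$, in both of which sequences move to their shifts as before.
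\begin{itemize}
\item In the first, $\tau_a(s_i)=\lambda_i$ and $\tau_a(t_i)=1_{y_i}$.
\item In the second, $\tau_a(s_i)=1_{y_0}$ and $\tau_a(t_i)=\lambda_i$, and $\tau_b(x)=1_x$ for $x\in V_1$.
\end{itemize}
In both, $\dL(s_0,s_1)=0$. We check that all other pairs of distinct states are at logical distance $1$. For a binary word $w$ of length $k$, the formula $f_w=\dia{w_0}\cdots\dia{w_{k-1}}1$ indicates the sequences with prefix $w$. These formulas separate distinct sequences, and $\dia a1$ separates sequences from the other four states. If $w$ is a prefix of $y_j$, then $\dia af_w$ has value $1$ at a state moving to $1_{y_j}$. It has value $2^{-k}$ at a state moving to $\lambda_i$ and, for large $k$, value $0$ at a state moving to $1_{y_{1-j}}$. Lastly, $\dia a\dia b1$ separates $t_0$ from $t_1$ in the second LMP.

So the two LMPs have the same measurable space and the same $e$. In the first, the equation at $(s_0,s_1)$ forces $\delta^e(\lambda_0,\lambda_1)=\delta^e(0,0)=0$. In the second, the equation at $(t_0,t_1)$ then reads $1=0$.
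\end{proof}

\subsection{Further examples}
The first example separates the two tightness conditions.

\begin{example}
Partition $[0,1]$ into sets $W_0,W_1$ of outer Lebesgue measure $1$. On $W_i+\{s_i,\bot\}$, let $\tau_b(x)=x\cdot1_\bot$ for $x\in W_i$, and let $\tau_a(s_i)$ be the trace of Lebesgue measure on $W_i$. Then $\dL(x,y)=|x-y|$ for real $x,y$, as the formula $\dia b1$ and the relation $\{(x,y),(\bot,\bot)\}$ show. So both LMPs are almost tight by Proposition~\ref{prop:classes}(4). Both map homomorphically into the corresponding LMP on $[0,1]$, and therefore $d^*(s_0,s_1)=\dL(s_0,s_1)=0$. However, every $0$-bisimulation misses $W_0\times W_1$. So $s_0\not\sim_0s_1$, and neither LMP is tight.
\end{example}

Uncountably many labels are known to break the logical characterization of bisimilarity~\cite{FKP17}. An example of the same kind shows that countability is needed in Proposition~\ref{prop:classes}(3) and in the one-sided case of Theorem~\ref{thm:main}.

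\begin{example}
Let $S=\{s,\bot\}$ with $\tau_a(s)=1_\bot$. Let $T=[0,1]+\{t\}$, where $\tau_a(t)$ is Lebesgue measure and each $y\in[0,1]$ has a loop of probability $1$ with its own label $b_y$. A formula takes the same value at $y$ and at $\bot$ unless it mentions $b_y$. Hence $\dL(s,t)=0$. But $d^*(\bot,y)=1$ for all $y$, so $d^*(s,t)=1$.
\end{example}

Bian and Abate~\cite{BA17} require of an $\eps$-bisimulation $R$ that $R(X)$ be measurable for all measurable $X$. It is pointed out in~\cite{DS26} that the kernel theorem and the logical characterization have not been proved under this requirement. Under it, bisimilar states of a Polish LMP can in fact be at distance $1$.

\begin{example}
Add to the LMP $\Omega+\{u\}$ of Example~\ref{ex:shift} a summand $(\Omega\times\Omega)+\{v\}$. A pair $(x,y)$ moves as $x$ does and keeps $y$ fixed, and $\tau_a(v)=\lambda\otimes\lambda$. The first projection, with $v\mapsto u$, is a homomorphism, so $u$ and $v$ are bisimilar.

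Suppose that $R$ is a symmetric $\eps$-bisimulation, with $\eps<1$, that relates $u$ and $v$ and maps Borel sets to Borel sets. Then $D=R(\Omega)\cap(\Omega\times\Omega)$ is Borel and has measure at least $1-\eps$. A pair $(x,y)$ can be related to no sequence other than $x$. So the first projection of any Borel set $X\subseteq D$ is $R(X)\cap\Omega$, which is Borel. By Eggleston's theorem~\cite{Egg54}, a Borel set of positive product measure contains a product of two uncountable Borel sets. By Suslin's theorem, such a product contains a Borel set whose first projection is not Borel. So no such $R$ exists.
\end{example}

\section{\texorpdfstring{$\eps$}{Epsilon}-Couplings, measurably}\label{sec:span}

On discrete LMPs, $\eps$-bisimulations can be described by $\eps$-couplings~\cite{TDZ11}, and hence by spans that commute up to $\eps$~\cite{DS26}. In the continuous case the couplings must also depend measurably on the pair of states, so that the middle object of the span is an LMP.

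\begin{definition}
Give $R\subseteq S\times T$ the trace of the product $\sigma$-algebra. A measure $\beta\in\cG R$ is an \emph{$\eps$-coupling} of $\mu$ and $\nu$ if its marginals are bounded above by $\mu$ and $\nu$, respectively, and $|\beta|\ge\max(|\mu|,|\nu|)-\eps$.
\end{definition}

If such a $\beta$ exists, then $R$ $\eps$-matches $\mu$ and $\nu$. Indeed, let $\beta_1,\beta_2$ be its marginals and let $X\times Y$ miss $R$. Then $\mu(X)\le\beta_1(X)+\eps\le\beta_2(T\setminus Y)+\eps\le|\nu|-\nu(Y)+\eps$, and symmetrically. For the converse we use three classical results.
\begin{itemize}
\item[(a)] Let $\rho,\rho'$ be probability measures on compact metric spaces, let $C$ be a closed subset of the product, and let $\kappa\ge0$. If $\rho(E)+\rho'(E')\le1+\kappa$ for all Borel rectangles $E\times E'$ that miss $C$, then some probability measure with marginals $\rho,\rho'$ gives $C$ mass at least $1-\kappa$ (Strassen~\cite[Theorem~11]{Str65}).
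\item[(b)] A continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem~I.4.2]{Par67}.
\item[(c)] A finite, nonnegative, finitely additive function on the algebra generated by the measurable rectangles of $S\times T$ extends uniquely to a measure on the product $\sigma$-algebra, provided that its marginals are countably additive and one of them is perfect (Marczewski and Ryll-Nardzewski; see~\cite[454C]{Fre}).
\end{itemize}
The last step of the following proof adapts the conditional product of~\cite{Eda99}, and it uses (c) as in~\cite{PS21}.

\begin{theorem}\label{thm:span}
Let $\cA$ be countable, let $S$ be a perfect LMP, let $T$ be any LMP, and let $\eps\ge0$. Then $R=\{(s,t)\in S\times T\mid s\sim_\eps t\}$ is measurable. It carries an LMP structure $b_a\colon R\to\cG R$ such that each $b_a(s,t)$ is an $\eps$-coupling of $\tau_a(s)$ and $\tau_a(t)$.
\end{theorem}

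\begin{proof}
The set $C=\{(\xi,\zeta)\in Q\times Q\mid\|\xi-\zeta\|_\infty\le\eps\}$ is compact. By Proposition~\ref{prop:classes} and Theorem~\ref{thm:main}, $R=(\theta\times\theta)^{-1}(C)$, so $R$ is measurable. Fix $a$. For $(s,t)\in R$, write $\mu=\tau_a(s)$ and $\nu=\tau_a(t)$.

\emph{Step 1: a coupling on $C$.} By Lemma~\ref{lem:key}, $C$ $\eps$-matches $\hat\mu$ and $\hat\nu$. Extend these to probability measures by putting the missing mass on a new isolated point. For a Borel rectangle that misses $C$, the masses of its two sides then add up to at most
\[
\min(|\mu|,|\nu|)+\eps+(1-|\mu|)+(1-|\nu|)=1+\kappa,\qquad\kappa=1-\max(|\mu|,|\nu|)+\eps.
\]
The restriction to $C$ of the measure given by (a) is an $\eps$-coupling of $\hat\mu$ and $\hat\nu$.

\emph{Step 2: a measurable choice.} The triples $(\rho,\rho',\pi)\in\cG Q\times\cG Q\times\cG C$ in which $\pi$ is an $\eps$-coupling of $\rho$ and $\rho'$ form a closed, and so compact, set for the weak topologies. Apply (b) to the map $(\rho,\rho',\pi)\mapsto(\rho,\rho')$ from this set onto its image. We obtain $\eps$-couplings $\pi_{s,t}\in\cG C$ of $\hat\mu$ and $\hat\nu$ that depend measurably on $(s,t)\in R$.

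\emph{Step 3: from $C$ to $R$.} Choose successively finer finite Borel partitions of $Q$ that generate its Borel sets, and let $P_j(\xi)$ be the cell of $\xi$ in the $j$-th one. For measurable $X\subseteq S$, put
\[
k_X(s,\xi)=\limsup_j\frac{\tau_a(s)\bigl(X\cap\theta^{-1}(P_j(\xi))\bigr)}{\tau_a(s)\bigl(\theta^{-1}(P_j(\xi))\bigr)},
\]
with $0/0=0$. This function is jointly measurable. By martingale convergence, $k_X(s,\cdot)$ is a density of $E\mapsto\mu(X\cap\theta^{-1}(E))$ with respect to $\hat\mu$. Define $k_Y(t,\zeta)$ in the same way for $Y\subseteq T$, and let
\[
\beta_{s,t}(X\times Y)=\int k_X(s,\xi)\,k_Y(t,\zeta)\,d\pi_{s,t}(\xi,\zeta).
\]
The marginals of $\pi_{s,t}$ are bounded by $\hat\mu$ and $\hat\nu$, so identities between these densities hold $\pi_{s,t}$-almost everywhere. Hence $\beta_{s,t}$ is additive in $X$ and in $Y$, and it extends additively to the algebra generated by the rectangles. Its marginals are bounded by $\mu$ and $\nu$. They are therefore countably additive, and the first is perfect. By (c), $\beta_{s,t}$ extends to a measure on $S\times T$.

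If $X=\theta^{-1}(E)$ with $E$ Borel, then $k_X(s,\cdot)$ is almost everywhere the indicator of $E$, and similarly in $T$. So $(\theta\times\theta)_\#\beta_{s,t}=\pi_{s,t}$. Thus $\beta_{s,t}$ is concentrated on $R$ and has mass $|\pi_{s,t}|$, and its restriction $b_a(s,t)$ to $R$ is an $\eps$-coupling. Finally, $(s,t)\mapsto\beta_{s,t}(M)$ is measurable when $M$ is a rectangle, and hence for all measurable $M$ by the $\pi$-$\lambda$ theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have extended the Lévy-Prokhorov characterization of $\eps$-distance from discrete to tight processes. On analytic spaces with countably many labels, the same pseudometric now arises from $\eps$-bisimulations, measurable $\eps$-couplings, the greatest fixpoint, the Kleene iteration, two logics, and a final coalgebra. For countably many labels, almost tightness is exactly what a process needs for the fixpoint to equal the final coalgebra distance in every comparison. Tightness is exactly what it needs for the infimum to be attained as well.

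For uncountably many labels we have only proved that our conditions are sufficient. Also, Theorem~\ref{thm:span} uses perfectness to obtain countable additivity, and we do not know whether tightness suffices there.

\begin{thebibliography}{vBMOW05}

\bibitem[BA17]{BA17} G.~Bian and A.~Abate. On the relationship between bisimulation and trace equivalence in an approximate probabilistic context. In \emph{FoSSaCS}, 2017. arXiv:1701.04547.

\bibitem[Bar93]{Bar93} M.~Barr. Terminal coalgebras in well-founded set theory. \emph{Theoret. Comput. Sci.}, 114, 1993.

\bibitem[BBKK18]{BBKK18} P.~Baldan, F.~Bonchi, H.~Kerstan, and B.~König. Coalgebraic behavioral metrics. \emph{Log. Methods Comput. Sci.}, 14(3), 2018.

\bibitem[DDLP06]{DDLP06} V.~Danos, J.~Desharnais, F.~Laviolette, and P.~Panangaden. Bisimulation and cocongruence for probabilistic systems. \emph{Inf. Comput.}, 204:503--523, 2006.

\bibitem[DEP02]{DEP02} J.~Desharnais, A.~Edalat, and P.~Panangaden. Bisimulation for labelled Markov processes. \emph{Inf. Comput.}, 179:163--193, 2002.

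\bibitem[DGJP04]{DGJP04} J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden. Metrics for labelled Markov processes. \emph{Theoret. Comput. Sci.}, 318, 2004.

\bibitem[DLT08]{DLT08} J.~Desharnais, F.~Laviolette, and M.~Tracol. Approximate analysis of probabilistic processes: logic, simulation and games. In \emph{QEST}, 2008.

\bibitem[DS26]{DS26} J.~Desharnais and A.~Sokolova. $\eps$-Distance via Lévy-Prokhorov lifting. In \emph{CSL}, 2026. We refer to the extended version, arXiv:2507.10732.

\bibitem[Eda99]{Eda99} A.~Edalat. Semi-pullbacks and bisimulation in categories of Markov processes. \emph{Math. Structures Comput. Sci.}, 9, 1999.

\bibitem[Egg54]{Egg54} H.~G. Eggleston. Two measure properties of Cartesian product sets. \emph{Quart. J. Math.}, 5, 1954.

\bibitem[FKP17]{FKP17} N.~Fijalkow, B.~Klin, and P.~Panangaden. Expressiveness of probabilistic modal logics, revisited. In \emph{ICALP}, 2017.

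\bibitem[Fre03]{Fre} D.~H. Fremlin. \emph{Measure Theory, Volume 4: Topological Measure Spaces}. Torres Fremlin, 2003.

\bibitem[FSW$^+$26]{FSWKN26} J.~Forster, L.~Schröder, P.~Wild, B.~König, and P.~Nora. Computing distinguishing formulae for threshold-based behavioural distances. arXiv:2602.12084, 2026.

\bibitem[GJS90]{GJS90} A.~Giacalone, C.-C. Jou, and S.~A. Smolka. Algebraic reasoning for probabilistic concurrent systems. In \emph{IFIP Working Conference on Programming Concepts and Methods}, pages 443--458, 1990.

\bibitem[LBK25]{LBK25} D.~Luckhardt, H.~Beohar, and C.~Kupke. Expressivity of bisimulation pseudometrics over analytic state spaces. arXiv:2505.23635, 2025.

\bibitem[LS91]{LS91} K.~G. Larsen and A.~Skou. Bisimulation through probabilistic testing. \emph{Inf. Comput.}, 94, 1991.

\bibitem[MV06]{MV06} L.~S. Moss and I.~D. Viglizzo. Final coalgebras for functors on measurable spaces. \emph{Inf. Comput.}, 204, 2006.

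\bibitem[Par67]{Par67} K.~R. Parthasarathy. \emph{Probability Measures on Metric Spaces}. Academic Press, 1967.

\bibitem[PS21]{PS21} J.~Pachl and P.~Sánchez Terraf. Semipullbacks of labelled Markov processes. \emph{Log. Methods Comput. Sci.}, 17(2), 2021.

\bibitem[RR96]{RR96} D.~Ramachandran and L.~Rüschendorf. Duality and perfect probability spaces. \emph{Proc. Amer. Math. Soc.}, 124:2223--2228, 1996.

\bibitem[ST11]{ST11} P.~Sánchez Terraf. Unprovability of the logical characterization of bisimulation. \emph{Inf. Comput.}, 209, 2011.

\bibitem[Str65]{Str65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

\bibitem[TDZ11]{TDZ11} M.~Tracol, J.~Desharnais, and A.~Zhioua. Computing distances between probabilistic automata. In \emph{QAPL}, 2011. arXiv:1107.1206.

\bibitem[vBHMW07]{vBHMW07} F.~van Breugel, C.~Hermida, M.~Makkai, and J.~Worrell. Recursively defined metric spaces without contraction. \emph{Theoret. Comput. Sci.}, 380, 2007.

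\bibitem[vBMOW05]{vBMOW05} F.~van Breugel, M.~Mislove, J.~Ouaknine, and J.~Worrell. Domain theory, testing and simulation for labelled Markov processes. \emph{Theoret. Comput. Sci.}, 333, 2005.

\bibitem[vBW05]{vBW05} F.~van Breugel and J.~Worrell. A behavioural pseudometric for probabilistic transition systems. \emph{Theoret. Comput. Sci.}, 331, 2005.

\bibitem[WSN$^+$25]{WSNKF25} P.~Wild, L.~Schröder, P.~Nora, B.~König, and J.~Forster. Case studies in generalized Kantorovich-Rubinstein duality. arXiv:2510.23552.

\end{thebibliography}

\end{document}
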